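\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[Pseudopartition operations and the CSP]{Pseudopartition operations and the constraint satisfaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman and Failing proved that a finite idempotent algebra with a pseudopartition operation is tractable whenever the blocks of its semilattice replica congruence lie in one tractable variety. We give a short proof that uses no outside results. It rests on a single observation: the solutions of an instance taken modulo the congruence act on the solutions of the instance itself. The same observation allows the semilattice to be replaced by any tractable quotient on which the operation is commutative, and so yields a theorem of Payne. We also give brief proofs of the two applications made by Bergman and Failing, to commutative, idempotent groupoids that satisfy $x(y(yz))\approx((xy)y)z$ or the distributive law.
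\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Constraint Satisfaction Problem (CSP) asks whether values can be given to a finite set of variables so that certain prescribed tuples land in prescribed relations. A finite algebra is called tractable when this question can be answered in polynomial time for relations invariant under its operations. Semilattices \cite{JCG} and algebras with a Maltsev term \cite{BulatovDalmau} are tractable, for quite different reasons, and it is natural to ask about algebras assembled from pieces of both kinds.

The main result of Bergman and Failing \cite[Theorem~4.1]{BF} concerns algebras with a \emph{pseudopartition operation}, a weakening of the partition functions of P{\l}onka \cite{Plonka}. Such an algebra is divided into blocks indexed by a semilattice, and the theorem states that it is tractable if the blocks lie in a common tractable variety. Their proof makes every constraint subdirect, forms a (noncommutative) join of the values left at each variable, and shows by a calculation with one auxiliary tuple for each coordinate of each constraint that a solution can be moved into the blocks of these joins. It ends with an appeal to a theorem of Bulatov and Jeavons \cite{BulatovJeavons} on many-sorted problems.

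Payne \cite{Payne} extended the theorem to quotients that are 2-semilattices, by reworking Bulatov's proof \cite{Bulatov2SL} that 2-semilattices are tractable. Semilattices of Maltsev blocks, with no pseudopartition operation assumed, are much harder; see \cite{BulatovSMB,MMMP}. The theorem can also be deduced from the dichotomy theorem of Bulatov \cite{BulatovDich} and Zhuk \cite{ZhukDich}, for which \cite{ZhukUniv} gives a recent proof and references to other announcements. Our aim is a proof that needs none of this work.

The argument is as follows. The value of $x\vee y$ depends on $y$ only through its block. Hence a solution of an instance can be joined with \emph{any} solution of the quotient instance, whether or not the latter lifts, and the result is again a solution. The quotient instance lives on a semilattice, so it has a greatest solution, and joining with that one places every variable in a block known in advance. There is no need to make the instance subdirect, to rearrange joins, or to introduce many-sorted problems.

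Several ingredients are borrowed. Moving a solution into preferred blocks by taking a join is the idea of \cite{BF}, and the use of a distinguished solution of the quotient instance appears in \cite{Payne}. The dependence of $x\vee y$ on the block of $y$ alone underlies P{\l}onka's construction. The search for a greatest solution is the usual algorithm for semilattices (compare \cite{JCG}), and the encoding of several domains in their product is the device of \cite{BulatovJeavons}. Each takes a few lines, and we prove all that we use. What we add is the action of arbitrary quotient solutions as the organizing principle, and the shorter and more general proofs that result.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:pseudo} describes pseudopartition operations by means of their translations. The theorem is proved in Section~\ref{sec:main}, where we go on to extend it to commutative quotients. Sections~\ref{sec:BM} and~\ref{sec:dist} treat the applications. The first replaces the equational derivations that fill most of the appendix of \cite{BF}, and the second removes the need for Kepka's description of subdirectly irreducible distributive groupoids.

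\section{Preliminaries}\label{sec:prelim}

Algebras have no nullary operations, and operations are applied to functions coordinatewise.

\begin{defn}
An \emph{instance} $\I$ over a finite algebra $\A$ consists of a finite set $V$ of variables and a finite list of \emph{constraints} $(W,R)$, in which the \emph{scope} $W$ is a nonempty subset of $V$ and $R$ is a subuniverse, possibly empty, of $\A^W$. A \emph{solution} is a map $f\colon V\to A$ such that $f|_W\in R$ for every constraint.
\end{defn}

\begin{defn}
The algebra $\A$ is \emph{tractable} if, for each $k$, there is a polynomial-time algorithm that decides the solvability of instances whose scopes have at most $k$ elements. A variety is tractable if all of its finite members are.
\end{defn}

This agrees with the definition in \cite{BF}, which asks for an algorithm for each finite set of invariant relations. Indeed, there are only finitely many relations of arity at most $k$, and identifying repeated variables in a constraint preserves invariance.

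Given a congruence $\sigma$ on $\A$, we use a bar for reduction modulo $\sigma$, applied to elements, functions and relations alike. Replacing each constraint $(W,R)$ of $\I$ by $(W,\overline R)$ produces the \emph{quotient instance} $\overline\I$ over $\A/\sigma$. If $f$ solves $\I$, then $\overline f$ solves $\overline\I$.

The following two theorems are needed only for the corollaries and applications. The proof of the main result uses neither.

\begin{thm}[\cite{BulatovDalmau}]\label{thm:maltsev}
A finite algebra is tractable if it has a Maltsev term, that is, a term $q$ satisfying $q(x,y,y)\approx q(y,y,x)\approx x$.
\end{thm}

\begin{thm}[\cite{Bulatov2SL}]\label{thm:2sl}
A finite algebra is tractable if it has a 2-semilattice term, that is, a commutative, idempotent binary term satisfying $x(xy)\approx xy$.
\end{thm}

\section{Pseudopartition operations}\label{sec:pseudo}

Joins written without parentheses are grouped from the left.

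\begin{defn}[\cite{BF}]
A binary term $x\vee y$ is a \emph{pseudopartition operation} on $\A$ if, for every basic operation $F$, the algebra satisfies
\begin{align}
x\vee x&\approx x,\tag{P1}\label{P1}\\
(x\vee y)\vee z&\approx x\vee(y\vee z),\tag{P2}\label{P2}\\
x\vee(y\vee z)&\approx x\vee(z\vee y),\tag{P3}\label{P3}\\
y\vee F(x_1,\dots,x_n)&\approx y\vee x_1\vee\dots\vee x_n.\tag{P4}\label{P4}
\end{align}
Its \emph{semilattice replica congruence} is $\sigma=\{(a,b): a\vee b=a\text{ and }b\vee a=b\}$.
\end{defn}

These identities are best read as statements about the maps $E_a(x)=x\vee a$.

\begin{lem}\label{lem:kernel}
We have $a\mathrel\sigma b$ if and only if $E_a=E_b$. The relation $\sigma$ is a congruence, its blocks are subalgebras, and $\vee$ is a semilattice operation on $\A/\sigma$.
\end{lem}

\begin{proof}
By \eqref{P2} and \eqref{P3},
\[
E_bE_a=E_{a\vee b}=E_{b\vee a}=E_aE_b .
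\]
Together with \eqref{P1}, this shows that the maps $E_a$ form a semilattice under composition. It also shows that $a\mathrel\sigma b$ implies $E_a=E_b$. Conversely, if $E_a=E_b$, then $a\vee b=a\vee a=a$, and likewise $b\vee a=b$. Finally, \eqref{P4} says that $a\mapsto E_a$ is a homomorphism onto this semilattice, with each basic operation interpreted there as the product of its arguments. The kernel is $\sigma$, and its blocks are subalgebras because the image is idempotent.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}[Bergman and Failing]\label{thm:main}
Suppose that a finite idempotent algebra $\A$ has a pseudopartition operation $\vee$, and that the blocks of $\sigma$ all belong to one tractable variety. Then $\A$ is tractable.
\end{thm}

\begin{proof}
The product $\PP$ of the blocks is a finite member of that variety, so it is tractable. We reduce an instance $\I$ over $\A$ to an instance over $\PP$ with the same scopes. Order the semilattice $A/\sigma$ so that $\vee$ is its join.

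\smallskip
\emph{Step 1. Find the greatest solution $t$ of $\overline\I$.}
Start with $t\colon V\to A/\sigma$ constantly equal to the top element. While some constraint has $t|_W\notin\overline R$, replace $t|_W$ by the join of the members of $\overline R$ that lie below it, and reject if there are none. This join belongs to $\overline R$, so $t$ strictly decreases and there are at most $|V||A|$ rounds. Throughout, $t$ lies above every solution of $\overline\I$. Thus we either reject correctly or stop at the greatest solution.

\smallskip
\emph{Step 2. If $\I$ has a solution $f$, it has a solution $g$ with $\overline g=t$.}
Choose any $a_v$ in the block $t(v)$, and put $g(v)=f(v)\vee a_v$. Let $(W,R)$ be a constraint. Since $t$ solves $\overline\I$, there is $r\in R$ with $r(v)\mathrel\sigma a_v$ for all $v\in W$. By Lemma~\ref{lem:kernel}, $f(v)\vee a_v=f(v)\vee r(v)$ for these $v$, and so
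\[
g|_W=f|_W\vee r\in R .
\]
Hence $g$ is a solution, and $\overline g=\overline f\vee t$. This equals $t$, because $t$ is the greatest solution of $\overline\I$.

\smallskip
\emph{Step 3. Decide whether $\I$ has a solution $g$ with $\overline g=t$.}
Let $p_v\colon\PP\to\A$ be the projection onto the factor $t(v)$. Replace each $R$ by its preimage under the homomorphism $\prod_{v\in W}p_v\colon\PP^W\to\A^W$. A map $h\colon V\to P$ solves the resulting instance over $\PP$ exactly when $v\mapsto p_v(h(v))$ solves $\I$, and the maps of the latter form are precisely those $g$ with $\overline g=t$. For scopes of bounded size the new relations have bounded size, so the algorithm for $\PP$ decides the question in polynomial time.
\end{proof}

\begin{rmk}
The proof does not use the idempotence of $\A$, and it uses the variety only to know that $\PP$ is tractable.
\end{rmk}

That completes the proof of the theorem of \cite{BF}. The order on $A/\sigma$ served only to pick out a quotient solution that is sure to lift if any does. Commutativity is enough for that purpose, provided we fix the variables one at a time.

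\begin{thm}\label{thm:comm}
Let $\A$ be a finite algebra, $\sigma$ a congruence whose blocks are subalgebras, and $\vee$ a binary term such that
\begin{enumerate}[\normalfont(a)]
\item $\vee$ is commutative on $\A/\sigma$, and
\item $x\vee y=x\vee z$ whenever $y\mathrel\sigma z$.
\end{enumerate}
If $\A/\sigma$ and the product of the blocks are tractable, then so is $\A$.
\end{thm}

\begin{proof}
Given an instance $\I$, let $Q$ be the set of solutions of $\overline\I$, which is closed under $\vee$, and let $Q_0=\{\overline f: f\text{ solves }\I\}\subseteq Q$. The construction of $g$ in Step~2 needs only (b), and shows that $\overline f\vee t\in Q_0$ for every solution $f$ of $\I$ and every $t\in Q$. By (a), a join of members of $Q$ therefore lies in $Q_0$ as soon as one of them does.

Fix a variable $v$. Singletons are subuniverses of $\A/\sigma$, so at most $|A|$ calls to the algorithm for $\A/\sigma$ list the values $s_1,\dots,s_m$ that members of $Q$ take at $v$. If there are none, reject. Otherwise add the constraint that $v$ lie in the block $s=s_1\vee\dots\vee s_m$. This preserves solvability. For if $Q_0\neq\emptyset$, we can choose $t_i\in Q$ with $t_i(v)=s_i$ so that some $t_i$ is in $Q_0$, and then $t_1\vee\dots\vee t_m$ lies in $Q_0$ and takes the value $s$ at $v$.

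Do this for each variable in turn, always working with the current instance. At the end every variable is confined to a known block, and Step~3 applies.
\end{proof}

\begin{cor}[{Payne \cite[Theorem~1.1]{Payne}}]
Let $\A$ be a finite algebra with a congruence $\sigma$ and a binary term satisfying $x\vee(y\vee z)\approx x\vee(z\vee y)$. Suppose that $\vee$ is a 2-semilattice operation on $\A/\sigma$, and that the blocks are subalgebras lying in a tractable variety that satisfies $x\vee y\approx x$. Then $\A$ is tractable.
\end{cor}

\begin{proof}
If $y\mathrel\sigma z$, then $x\vee y=x\vee(y\vee z)=x\vee(z\vee y)=x\vee z$. The quotient is tractable by Theorem~\ref{thm:2sl}, so Theorem~\ref{thm:comm} applies.
\end{proof}

\section{Bol-Moufang groupoids}\label{sec:BM}

A \emph{CI-groupoid} is a set with a commutative, idempotent binary operation. We write $L_a(x)=ax$. An element of a CI-groupoid is determined by its products:
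\begin{equation}\label{eq:cancel}
\text{if $zx=zy$ for both $z=x$ and $z=y$, then $x=y$,}
\end{equation}
since then $x=xx=xy=yx=yy=y$. Both applications of Theorem~\ref{thm:main} go through the following criterion.

\begin{lem}\label{lem:criterion}
Let $\A$ be a CI-groupoid and $n\geq1$. Suppose that the maps $E_a=L_a^n$ satisfy $E_{ab}=E_aE_b$ for all $a,b\in A$. Then $x\vee y=E_y(x)$ is a pseudopartition operation whose blocks are Latin squares. If $\A$ is finite, it is tractable.
\end{lem}

\begin{proof}
Identity \eqref{P1} follows from idempotence. Since $ab=ba$ and $aa=a$, the maps $E_a$ commute and are idempotent. As $y\vee z=L_z^n(y)$, we get
\[
E_{y\vee z}=E_z^nE_y=E_zE_y=E_{yz},
\]
which gives \eqref{P2}--\eqref{P4}. Each block lies in the variety of CI-groupoids satisfying $L_y^n(x)\approx x$. In that variety all translations are bijective, and $q(x,y,z)=L_y^{n-1}(x)\,L_y^{n-1}(z)$ is a Maltsev term. Apply Theorems~\ref{thm:maltsev} and~\ref{thm:main}.
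\end{proof}

Let $\T_2$ be the variety of CI-groupoids satisfying the Bol-Moufang identity
\[
x(y(yz))\approx((xy)y)z .
\]
In \cite[Section~6]{BF}, its pseudopartition operation is obtained from thirteen auxiliary identities. Translations give a direct route.

\begin{thm}\label{thm:T2}
In any member of $\T_2$, the maps $E_a=L_a^2$ satisfy $E_{ab}=E_aE_b$.
\end{thm}

\begin{proof}
By commutativity, the defining identity says that
\begin{equation}\label{eq:adjoint}
x\cdot E_a(z)=E_a(x)\cdot z,\qquad\text{that is,}\qquad L_xE_a=L_{E_a(x)}.
\end{equation}
Taking $x=a$ gives $L_a^3=L_a$, so $E_a$ fixes every element of $aA$. We claim that
\begin{equation}\label{eq:absorb}
E_cE_a=E_c=E_aE_c\qquad\text{whenever } c\in aA.
\end{equation}
Indeed, $L_cE_a=L_c$ by \eqref{eq:adjoint}, which gives the first equality. Using it and \eqref{eq:adjoint}, we find that for all $x$ and $z$,
\[
z\cdot E_aE_c(x)=E_cE_a(z)\cdot x=E_c(z)\cdot x=z\cdot E_c(x),
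\]
and the second equality follows from \eqref{eq:cancel}.

Now let $c=a(ab)=E_a(b)$. Then $ab=ac$, so each of $c$ and $ab$ is a multiple of the other, and \eqref{eq:absorb} gives $E_{ab}=E_cE_{ab}=E_c$. Next, $L_c=L_bE_a$ by \eqref{eq:adjoint}, while $E_aL_c=E_aE_cL_c=E_cL_c=L_c$ by \eqref{eq:absorb}. Therefore
\[
E_{ab}=L_cL_c=L_bE_aL_c=L_bL_c=L_bL_bE_a=E_bE_a .
\]
Interchanging $a$ and $b$ finishes the proof.
\end{proof}

Lemma~\ref{lem:criterion}, with $n=2$, now yields the following.

\begin{cor}[\cite{BF}]
The term $y(xy)$ is a pseudopartition operation for $\T_2$, and $\T_2$ is tractable.
\end{cor}

\section{Distributive groupoids}\label{sec:dist}

A \emph{CID-groupoid} is a CI-groupoid satisfying $x(yz)\approx(xy)(xz)$, so that every $L_a$ is an endomorphism. In \cite[Section~7]{BF} the finite ones are analyzed by way of \cite[Proposition~5.1]{Kepka}. We verify the criterion of Lemma~\ref{lem:criterion} instead. Arguments with ideals are standard in this subject \cite{JKN,Kepka}, and we do not claim that the individual steps are new.

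An \emph{ideal} is a subset $J$ with $AJ\subseteq J$. The ideal $J_a$ generated by $a$ consists of the elements obtained from $a$ by applying translations repeatedly.

\begin{thm}\label{thm:CID}
Let $\A$ be a finite CID-groupoid and $n=|A|!$. Then the maps $E_a=L_a^n$ satisfy $E_{ab}=E_aE_b$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:ideal}
ax=ay\quad\text{implies}\quad cx=cy\ \text{ for all }c\in J_a .
\end{equation}
Put $d=ax=ay$. Then $dx=(ay)x=(ax)(yx)=d(xy)$, and symmetrically $dy=d(xy)$, so $dx=dy$. For any $z$ we have $(az)x=d(zx)=(dz)(dx)$, and in the same way $(az)y=(dz)(dy)$. Thus $(az)x=(az)y$, and \eqref{eq:ideal} follows by induction.

By \eqref{eq:ideal} and \eqref{eq:cancel}, $L_a$ is injective on $J_a$. It therefore permutes this finite set, and $E_a$ is the identity on $J_a$. In particular $a\cdot E_a(x)=E_a(ax)=ax$ for all $x$. By \eqref{eq:ideal} again, $L_cE_a=L_c$, and hence $E_cE_a=E_c$, for every $c\in J_a$.

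Since $L_a$ is an endomorphism, it maps $J_b$ into $J_{ab}$. So the image of $E_aE_b$ lies in $J_{ab}$, where $E_{ab}$ is the identity. As $ab\in J_a\cap J_b$, we conclude that
\[
E_aE_b=E_{ab}E_aE_b=E_{ab}E_b=E_{ab}.\qedhere
\]
\end{proof}

\begin{cor}[\cite{BF}]
A finite CID-groupoid is tractable, and is a P{\l}onka sum of Latin squares.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:criterion}, the groupoid is tractable and its blocks are Latin squares. For a block $s$, let $E_s$ be the map $E_a$ shared by all $a\in s$. It is an endomorphism that fixes $s$ pointwise and sends each block $s'\leq s$ into $s$, and $E_sE_{s'}=E_s$ for such $s'$. If $s=\overline x\vee\overline y$, then $xy\in s$, so $xy=E_s(xy)=E_s(x)E_s(y)$. Thus the restrictions of the maps $E_s$ are the fiber maps of a P{\l}onka sum.
\end{proof}

\end{document}
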